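# A Baum–Katz strong law in first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg characterized the summability of linear order deviations in first-passage percolation in terms of moments of the minimum of $2d$ edge weights. We extend this characterization to deviations as small as $C\sqrt{n\log n}$, for every weight distribution. This gives a necessary and sufficient condition for the shape theorem to hold with error $O(\sqrt{t\log t})$. The proof shows that, once a local term at each endpoint is removed, the travel time satisfies a Bernstein-type inequality without any moment condition. We also obtain exact tail asymptotics for regularly varying weights, and answer two questions of Ahlberg.

## 1. Introduction

Estimates on the deviations of travel times from the time constant go back to Grimmett and Kesten [17]. For weights with an exponential moment, the work of Kesten [19], Talagrand [20], Alexander [2] and Tessera [21] controls these deviations down to order $\sqrt{n\log n}$ at distance $n$. For heavy-tailed weights, Ahlberg [1] found the exact moment conditions that govern deviations of order $n$. Below the linear scale, the results of Zhang [22] and of Damron and Kubota [15] give sufficient conditions, which are not necessary. In this paper we find the exact conditions on all scales down to $\sqrt{n\log n}$.

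### 1.1. Strong laws and the shape theorem

Let $d\ge2$, and give the edges of $\mathbf Z^d$ i.i.d. weights $\tau_e\in[0,\infty)$. The weight $T(\gamma)$ of a path is the sum of the weights along it, and the travel time $T(y,z)$ is the infimum of $T(\gamma)$ over paths from $y$ to $z$. Travel times between sets are defined in the same way. We write $\|\cdot\|$ for the $\ell^1$-norm.

The time constant $\mu(z)=\lim_k T(0,kz)/k$ exists in probability for every distribution [12, 18]. It extends to a norm on $\mathbf R^d$ if $\mathbf P(\tau_e=0)<p_c$, where $p_c$ is the bond percolation threshold, and it vanishes identically otherwise [18].

Let $Y(v)$ be the least weight among the $2d$ edges at $v$, and let $Y=Y(0)$. The Hsu–Robbins–Erdős law of Ahlberg [1, Theorem 1] states that, for $\alpha,\varepsilon>0$,
$$
\mathbf E[Y^\alpha]<\infty\iff\sum_{z\ne0}\|z\|^{\alpha-d}\,\mathbf P\big(|T(0,z)-\mu(z)|>\varepsilon\|z\|\big)<\infty. \tag{1}
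$$
Our main result is the following extension. It makes no assumption on the distribution.

**Theorem 1.** *For every $\alpha\ge0$ there is a constant $C_0$ with the following property. Let $(a_n)$ be a positive sequence such that $a_n/\sqrt n$ is nondecreasing and $a_n\ge C_0\sqrt{n\log n}$ for large $n$. Then*
$$
\sum_{n\ge1}n^{\alpha-1}\mathbf P(Y>a_n)<\infty\iff\sum_{z\ne0}\|z\|^{\alpha-d}\,\mathbf P\big(|T(0,z)-\mu(z)|>a_{\|z\|}\big)<\infty .
$$

In particular, for all $\alpha,\varepsilon>0$ and $p>1/2$,
$$
\mathbf E[Y^{\alpha/p}]<\infty\iff\sum_{z\ne0}\|z\|^{\alpha-d}\,\mathbf P\big(|T(0,z)-\mu(z)|>\varepsilon\|z\|^p\big)<\infty .
$$
This is the analogue of the Baum–Katz theorem for i.i.d. sums [5], and (1) is the case $p=1$. For $\alpha=0$ the condition becomes $\mathbf E\log(1+Y)<\infty$.

The case $\alpha=d$ bears on the shape theorem. Let $\mathscr B_t=\{z\in\mathbf Z^d:T(0,z)\le t\}$ and $\mathscr B^\mu_t=\{z\in\mathbf Z^d:\mu(z)\le t\}$.

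**Theorem 2.** *Assume $\mu\not\equiv0$. Let $\psi(t)=\sqrt{t\log(t+1)}$, or $\psi(t)=t^p$ with $1/2<p<1$. Then $\sum_n n^{d-1}\mathbf P(Y>\psi(n))<\infty$ if and only if there is a constant $C$ such that, almost surely,*
$$
\mathscr B^\mu_{t-C\psi(t)}\subset\mathscr B_t\subset\mathscr B^\mu_{t+C\psi(t)}\quad\text{for all large }t. \tag{2}
$$
*The second inclusion holds, for a suitable $C$, without any moment condition.*

For the two choices of $\psi$ the condition reads, respectively,
$$
\mathbf E\big[Y^{2d}/\log^d(2+Y)\big]<\infty\qquad\text{and}\qquad\mathbf E[Y^{d/p}]<\infty .
$$
Both are weaker than $\mathbf E[\tau_e]<\infty$. Tessera [21] proved (2) with error $\sqrt{t\log t}$ under an exponential moment. Damron and Kubota [15] proved the second inclusion with this error when the minimum of $d$ weights has a second moment. They proved the first inclusion with error $\sqrt t\,(\log t)^4$ when $\mathbf E[\tau_e^{\beta}]<\infty$ for some $\beta>1+1/d$.

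*Remark.* The threshold $\sqrt{n\log n}$ is not expected to be optimal. To our knowledge it is the best rate available in all directions on $\mathbf Z^d$, even for bounded weights. A smaller power has been reached for rotationally invariant models [3, 4].

### 1.2. Deviation estimates

In Section 2 we define a translation invariant random set $W\subset\mathbf Z^d$, consisting of the vertices that are not surrounded by a cluster of large weights. Put
$$
\xi(v):=T(v,W),\qquad G(z):=T(0,z)-\mu(z)-\xi(0)-\xi(z).
$$
The central estimate of the paper says that the two endpoint terms account for the whole effect of heavy tails.

**Theorem 3.** *For every weight distribution there is $M_0$ such that, whenever $n=\|z\|\ge2$,*
$$
\mathbf P(G(z)>x)\le M_0\exp\Big(-\frac{x^2}{M_0(n+x)}\Big)\quad\text{for }x\ge M_0\sqrt{n\log n}, \tag{3}
$$
$$
\mathbf P(G(z)<-x)\le M_0\exp\Big(-\frac{x^2}{M_0n}\Big)\quad\text{for }0\le x\le n. \tag{4}
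$$

Since $\xi\ge0$, the bound (4) also holds for $T(0,z)-\mu(z)$. For deviations above the time constant we must compare $\xi$ with $Y$. Call $\Lambda:[0,\infty)\to[0,\infty)$ a *gauge* if it is nondecreasing and subadditive, $\Lambda(x)=o(x)$, and $\mathbf P(Y>x)=O(e^{-\Lambda(x)})$ as $x\to\infty$.

**Theorem 4.** *Let $M_1=9M_0$. For every gauge $\Lambda$ and $q\ge1$ there is $M=M(\Lambda,q)$ such that, for $n=\|z\|\ge2$ and $x\ge M_1\sqrt{n\log n}$,*
$$
\mathbf P\big(T(0,z)-\mu(z)>x\big)\le M\,\mathbf P(Y>x/M)+Me^{-q\Lambda(x)}+M_1\exp\Big(-\frac{x^2}{M_1(n+x)}\Big).
$$

If $\mathbf E[Y^\alpha]<\infty$ for some $\alpha>0$, then $\alpha\log(1+x)$ is a gauge. On the linear scale we then recover [1, Theorem 4], namely
$$
\mathbf P\big(T(0,z)-\mu(z)>\varepsilon x\big)\le M\,\mathbf P(Y>x/M)+Mx^{-q}\quad\text{for }x\ge\|z\|. \tag{5}
$$
If $-\log\mathbf P(Y>x)$ is of the same order as a gauge, then for $x\ge\varepsilon n$ the first term in Theorem 4 absorbs the other two. This covers logarithmic, Pareto and lognormal tails, and Weibull tails of shape less than one. For regularly varying tails we find the exact asymptotics.

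**Theorem 5.** *Suppose that $\mathbf P(Y>x)$ is regularly varying with index $-\beta\le0$. Then, as $n=\|z\|\to\infty$ and $x/\sqrt{n\log n}\to\infty$,*
$$
\mathbf P\big(T(0,z)-\mu(z)>x\big)\sim2\,\mathbf P(Y>x).
$$

This complements the work of Cosco and Nakajima [11], who found the logarithmic asymptotics of linear order deviations for Weibull tails.

Ahlberg [1, Section 1.2] asked whether the error term in (5) can be made exponentially small, and whether (5) holds without a moment condition. For the regular tails listed above, Theorem 4 says yes. In general, both answers are no.

**Proposition 6.** *Let $f$ be a positive nonincreasing function that tends to $0$. There is a weight distribution on $[1,\infty)$ such that, for all $\varepsilon,M>0$,*
$$
\limsup_{n\to\infty}\frac{\mathbf P\big(T(0,n\mathbf e_1)-\mu(n\mathbf e_1)>\varepsilon n\big)}{\mathbf P(Y>n/M)+f(n/M)}=\infty .
$$
*If $x^qf(x)\to0$ for every $q$, then the distribution can be chosen with all moments finite.*

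The proof of Theorem 3 draws on several known techniques. Detours around clusters of large weights are due to Cox and Durrett [12] and Kesten [18]. Truncation, combined with lattice animal bounds on the detours, was used by Can, Nakajima and Nguyen [7] and by Can and Nguyen [8]; see also [16] for moderate deviations of the chemical distance. We apply the entropy method as in [14, 15], and we adapt the arguments of Alexander [2] and Tessera [21] to bound the mean. What we add is to separate the endpoint terms and to make every estimate uniform in the truncation level. This allows a level of order $\log(2+n/x)$, which yields (3) with no logarithmic loss in the exponent. The case $\mu\equiv0$ needs a separate argument.

Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, constants depend only on $d$ and the weight distribution. Paths need not be self-avoiding, and $|\gamma|$ is the number of steps of $\gamma$.

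Section 2 contains the geometric estimates, and Section 3 treats truncated weights. Theorem 3 is proved in Section 4. Theorems 4 and 5 and Proposition 6 are proved in Section 5, and Theorems 1 and 2 in Section 6.

## 2. Clusters and detours

In this section, distance means $\ell^\infty$-distance. A set is *$\star$-connected* if it is connected under steps of distance one. Let $c_d\ge1$ be such that a given vertex lies in at most $c_d^k$ $\star$-connected sets of size $k$. Fix $\delta>0$ so small that $\theta:=\sqrt{2d\delta}$ satisfies $ec_d\theta\le2^{-d-1}$. Then fix an integer $K\ge1$ with
$$
\mathbf P(\tau_e>K)\le\delta\,\mathbf P(\tau_e>0),
$$
and set $\kappa:=3^dK$.

An edge is *heavy* if its weight exceeds $K$. A vertex is *black* if it is an endpoint of a heavy edge, and *white* otherwise. A *cluster* is a $\star$-connected component of black vertices. Vertices of the same parity have independent colors, so for finite $A$,
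$$
\mathbf P(\text{all of }A\text{ is black})\le\theta^{|A|}. \tag{6}
$$
By the choice of $K$, this also holds conditionally on the family $\eta=(\eta_e)$, where $\eta_e=\mathbf 1_{\{\tau_e>0\}}$. It follows from (6) that all clusters are almost surely finite.

### 2.1. Clusters along a path

For an integer $j\ge1$, let $S_j(U)$ be the total size of the clusters that have at least $j$ vertices and come within distance one of the vertex set $U$. Let $S_j^*(L)$ be the maximum of $S_j(\gamma)$ over paths $\gamma$ from the origin with $|\gamma|\le L$.

**Lemma 7.** *For finite $U$,*
$$
\mathbf E\,e^{S_j(U)}\le\exp\big(3^d2^{-dj}|U|\big), \tag{7}
$$
*and the same holds conditionally on $\eta$. Moreover, there is $C_1$ such that, for all $j\ge1$ and $L,y\ge0$,*
$$
\mathbf P\big(S_j^*(L)>C_1(1+2^{-j}L)+y\big)\le e^{-y}. \tag{8}
$$

*Proof.* Let $\mathcal A$ be the family of finite $\star$-connected sets of size at least $j$ that come within distance one of $U$. The variable $e^{S_j(U)}$ is at most the sum, over finite collections of disjoint members of $\mathcal A$, of $\prod_Ae^{|A|}\mathbf 1_{\{A\text{ black}\}}$. By (6), its mean is at most
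$$
\prod_{A\in\mathcal A}\big(1+(e\theta)^{|A|}\big)\le\exp\Big(3^d|U|\sum_{k\ge j}(ec_d\theta)^k\Big).
$$
This gives (7).

For (8) we use a covering argument familiar from greedy lattice animals [13]. Tile $\mathbf Z^d$ by cubes of side $r=2^j$, and record the cube that the path occupies at times $0,r,\dots,\lfloor L/r\rfloor r$. A short path is regarded as resting at its endpoint. There are at most $3^{dL/r}$ records. The recorded cubes and their $\star$-neighbors cover the path, and contain at most $(1+L/r)(3r)^d$ vertices. Hence (7) gives
$$
\mathbf E\,e^{S_j^*(L)}\le3^{dL/r}\exp\big(9^d(1+L/r)\big),
$$
and Markov's inequality gives (8). ∎

### 2.2. Free vertices

A finite set $A$ *encloses* $v$ if every path from $v$ to infinity meets $A$. This includes the case $v\in A$. An enclosed vertex lies in the smallest box containing $A$. So if $A$ is $\star$-connected, any two vertices enclosed by $A$ are at distance less than $|A|$.

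Call $v$ *free* if no cluster encloses it, and let $W$ be the set of free vertices. Let $R(v)$ be the size of the largest cluster enclosing $v$, with $R(v)=0$ for free $v$. A cluster of size $m$ that encloses $v$ contains one of the points $v+i\mathbf e_1$, $0\le i<m$. Therefore, for integers $k\ge1$,
$$
\mathbf P(R(v)\ge k)\le\sum_{m\ge k}m(c_d\theta)^m\le e^{-k}. \tag{9}
$$

**Lemma 8.** *A path from $v$ that reaches distance $R(v)$ from $v$ has visited a free vertex by that time.*

*Proof.* We may assume that $v$ is not free. Among the finitely many clusters enclosing $v$, let $A$ enclose the most vertices. By the time in question, the path has visited a vertex not enclosed by $A$. The first such vertex $u$ is a neighbor of $A$, and is therefore white.

Suppose that a cluster $A'$ encloses $u$. The set of vertices within distance one of $A$ is connected, contains $u$, and misses $A'$. Thus $A'$ encloses every vertex of $A$, and hence every vertex enclosed by $A$. It also encloses $u$, which contradicts the choice of $A$. ∎

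Consequently there is a free vertex $v^*$ within distance $R(v)$ of $v$ such that $\xi(v)=T(v,v^*)$. In particular,
$$
T(0,z)\le\xi(0)+\xi(z)+T(0^*,z^*). \tag{10}
$$
Define
$$
Q(v):=dR(v)+\max\{S_1(\sigma):\sigma\text{ a path from }v,\ |\sigma|\le dR(v)\},
$$
and let $Q_z:=Q(0)+Q(z)$. By (9), and by (8) with $L$ a small multiple of $x$,
$$
\mathbf P(Q_z>x)\le Ce^{-cx}. \tag{11}
$$

### 2.3. Detours

For a finite $\star$-connected set $A$, let $\partial A$ be the set of vertices at distance one from $A$ that $A$ does not enclose. This set is connected under nearest-neighbor steps [18, Lemma 2.23].

Suppose that $\partial A$ is white, as it is when $A$ is a cluster. Consider a path that visits $A$ and whose endpoints are not enclosed by $A$. The vertex before its first visit to $A$ and the vertex after its last visit both lie in $\partial A$. We may replace the stretch between them by a self-avoiding path in $\partial A$. We call this a *detour around $A$*. The new stretch is white and has weight at most $K|\partial A|\le\kappa|A|$.

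From now on $h=\kappa j$, where $j\ge1$ is an integer, and $T_h$ denotes travel times for the weights $\tau_e\wedge h$. For a path $\gamma$, let $\gamma^+$ be the set of endpoints of its edges of positive weight.

**Lemma 9.** *For every path $\gamma$ from $0$ to $z$,*
$$
T(0^*,z^*)\le T_h(\gamma)+\kappa S_j(\gamma^+)+hQ_z. \tag{12}
$$
*If $R(0)\le\|z\|_\infty$, then also*
$$
T(0,z)\ge\xi(0)+\xi(z)+T_h(0,z)-hQ_z. \tag{13}
$$

*Proof.* Extend $\gamma$ to a path $\gamma'$ from $0^*$ to $z^*$ by adding paths $\sigma_0$ and $\sigma_z$ of at most $dR(0)$ and $dR(z)$ steps. As long as the current path has an edge with $\tau_e>h$, make a detour around the cluster $A$ containing that edge. This is possible because the endpoints of the path are free.

Each detour increases the truncated weight by at most $\kappa|A|-h$, which is negative when $|A|<j$. The new stretches are white. So each cluster is used at most once, and only if it contains a heavy edge of $\gamma'$. On the final path $T$ and $T_h$ agree. Hence
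$$
T(0^*,z^*)\le T_h(\gamma)+hd\big(R(0)+R(z)\big)+\kappa\big(S_j(\gamma^+)+S_1(\sigma_0)+S_1(\sigma_z)\big),
$$
which implies (12).

If $R(0)\le\|z\|_\infty$, then every path from $0$ to $z$ contains a free vertex, by Lemma 8. Its first and last free vertices $u$ and $u'$ lie within distance $R(0)$ of $0$ and $R(z)$ of $z$, respectively. The path has weight at least $\xi(0)+T_h(u,u')+\xi(z)$, and $T_h(u,u')\ge T_h(0,z)-hQ_z$. ∎

## 3. Truncated travel times

In this section we assume $\mathbf P(\tau_e=0)<p_c$ and write $n=\|z\|\ge1$. **No constant depends on $h$.**

We use Kesten's estimate [18, Proposition 5.8] for the weights $\tau_e\wedge1$. It gives $a>0$ such that, with probability at least $1-Ce^{-cL}$, every self-avoiding path from the origin with at least $L$ steps has weight at least $aL$. In particular, $T_h(0,z)$ is almost surely attained by a self-avoiding path. Let $\gamma_h$ be one such path, chosen by a fixed rule.

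**Lemma 10.** *There is $C_2\ge1$ such that $\mathbf P(|\gamma_h|>L)\le Ce^{-cL/h}$ for $L\ge C_2n$.*

*Proof.* Let $\sigma$ be a fixed path of $n$ steps from $0$ to $z$. Using (12) at the truncation level $\kappa$, we get
$$
T_h(0,z)\le T(0^*,z^*)+hQ_z\le\kappa n+\kappa S_1(\sigma)+2hQ_z .
$$
If $C_2$ is large, (7) and (11) give $\mathbf P(T_h(0,z)\ge aL)\le Ce^{-cL/h}$. Now apply Kesten's estimate. ∎

### 3.1. Concentration

**Proposition 11.** *For all $x\ge0$,*
$$
\mathbf P\big(|T_h(0,z)-\mathbf ET_h(0,z)|>x\big)\le2\exp\Big(-c\min\Big\{\frac{x^2}{n+h^{d+2}},\frac xh\Big\}\Big).
$$

*Proof.* Write $Z=T_h(0,z)$. Let $\Delta_e\in[0,h]$ be the increase in $Z$ when the truncated weight of $e$ is raised to $h$, and let $V=\sum_e\Delta_e^2$. Only edges of $\gamma_h$ contribute to $V$. We first bound an exponential moment of $V$.

Let $A_e$ consist of the endpoints of $e$ and all clusters within $\ell^\infty$-distance one of them. Let $m_e$ be the size of the largest of these clusters, or $0$ if there is none. Then $A_e$ is $\star$-connected, $\partial A_e$ is white, and $|A_e|\le C(1+m_e)$.

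If $A_e$ encloses neither $0$ nor $z$, a detour around $A_e$ gives $\Delta_e\le\kappa|A_e|$. If it encloses one of them and $m_e<h$, then $e$ lies within distance $Ch$ of $0$ or $z$. So $\Delta_e\le C(1+m_e\wedge h)$ for all but $Ch^d$ edges. At most $CS_i(\gamma_h)$ edges of $\gamma_h$ have $m_e\ge i$. Therefore
$$
V\le Ch^{d+2}+C|\gamma_h|+C\sum_{i=1}^hi\,S_i(\gamma_h).
$$

Let $L\ge C_2n$. By Lemma 10 and (8), outside an event of probability $Che^{-cL/h^2}$ we have $|\gamma_h|\le L$ and
$$
S_i^*(L)\le C_1(1+2^{-i}L)+L/h^2\quad\text{for all }i\le h.
$$
In that case $V\le C(h^{d+2}+L)$. Integrating this tail bound, with $s=C_3h^2$ and $C_3\ge1$ large, gives
$$
\mathbf Ee^{V/s}\le Ch\exp\big(C(n+h^{d+2})/s\big).
$$
Hence
$$
v:=s\log\mathbf Ee^{V/s}\le C(n+h^{d+2}).
$$

Now let $\operatorname{Ent}X=\mathbf E[X\log X]-\mathbf EX\log\mathbf EX$, and let $Z_e'$ be the value of $Z$ after $\tau_e$ is resampled. The symmetrized modified logarithmic Sobolev inequality [6, Theorem 6.15] states that, for real $\lambda$,
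$$
\operatorname{Ent}e^{\lambda Z}\le\sum_e\mathbf E\big[e^{\lambda Z}\varphi\big(\lambda(Z_e'-Z)_+\big)\big],\qquad\varphi(u)=u(e^u-1).
$$
It applies with countably many edges since $Z$ is bounded; compare [15, Section 2]. We have $(Z_e'-Z)_+\le\Delta_e$, and $\varphi(u)\le2u^2$ for $|u|\le1$. We also use the variational inequality $\mathbf E[XX']\le\operatorname{Ent}X+\mathbf EX\log\mathbf Ee^{X'}$, with $X=e^{\lambda Z}$ and $X'=V/s$. For $|\lambda|\le1/(2\sqrt s)$ these give
$$
\operatorname{Ent}e^{\lambda Z}\le2\lambda^2\mathbf E[e^{\lambda Z}V]\le\tfrac12\operatorname{Ent}e^{\lambda Z}+2\lambda^2v\,\mathbf Ee^{\lambda Z}.
$$
Thus the derivative of $\lambda^{-1}\log\mathbf Ee^{\lambda Z}$ is at most $4v$ in this range. It follows that $\log\mathbf Ee^{\lambda(Z-\mathbf EZ)}\le4v\lambda^2$ for $|\lambda|\le1/(2\sqrt s)$. Chernoff's bound completes the proof. ∎

### 3.2. Comparison with the time constant

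**Proposition 12.** *For $n\ge2$,*
$$
-C2^{-j}n\le\mathbf ET_h(0,z)-\mu(z)\le C\sqrt{n\log n}+Ch^{d+3}.
$$

*Proof.* Let $g(y)=\mathbf ET_h(0,y)$, and let $\mu_h$ be the time constant of $T_h$. The function $g$ is subadditive, $g(ky)/k\to\mu_h(y)$, and $\mu_h\le\min\{g,\mu\}$.

For the lower bound, apply (10) and (12) to the $T_h$-geodesic from $0$ to $kz$. By Lemma 10 and (8), with probability tending to one as $k\to\infty$,
$$
T(0,kz)\le T_h(0,kz)+\kappa C_1(1+2^{-j}C_2kn)+\kappa\sqrt k+\xi(0)+\xi(kz)+hQ_{kz}.
$$
The last three terms are tight. Dividing by $k$ gives $\mu(z)\le\mu_h(z)+C2^{-j}n$, which suffices.

For the upper bound we adapt [2, 21]. For integers $m\ge1$ and $w\in\mathbf Z^d$, define
$$
\nu_m(w):=\min\Big\{\sum_yb_y\,g(y):\ b_y\ge0,\ \sum_yb_y\,y=w\Big\},
$$
where the $b_y$ are real and $y$ ranges over the lattice points with $0<\|y\|\le m$. The function $\nu_m$ is sublinear, and $\nu_m\ge\mu_h$. Since $\nu_m(w)\le g(kw)/k$ when $k\|w\|\le m$, we have $\nu_m(w)\to\mu_h(w)$ as $m\to\infty$.

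Let $m_0=C_4h^{d+2}$, with $C_4$ a large integer. Let $m\ge m_0$ and $0<\|y\|\le2m$. By Lemma 10, Proposition 11 and a union bound, the following two events occur together with positive probability:

- the $T_h$-geodesic from $0$ to $y$ has at most $2C_2m$ steps;
- $T_h(u,u')\ge g(u'-u)-C\sqrt{m\log m}$ whenever $\|u\|\le2C_2m$ and $\|u'-u\|\le m$.

In such a configuration, cut the geodesic into at most $2C_2+1$ pieces of at most $m$ steps each. If their increments are $y_i$, then
$$
\nu_m(y)\le\sum_ig(y_i)\le T_h(0,y)+C\sqrt{m\log m}.
$$
The union bound also lets us require $T_h(0,y)\le g(y)+C\sqrt{m\log m}$ in this configuration. Hence $\nu_m(y)\le g(y)+C\sqrt{m\log m}$.

Put $\epsilon_m=\sqrt{(\log m)/m}$. If $\|y\|>m$, then $g(y)\ge\mu_\kappa(y)\ge cm$. If $\|y\|\le m$, then $\nu_m(y)\le g(y)$. In both cases $\nu_m(y)\le(1+C\epsilon_m)g(y)$, and so $\nu_m\le(1+C\epsilon_m)\nu_{2m}$ by sublinearity. Iterating, and using $\sum_{k\ge0}\epsilon_{2^km}\le C\epsilon_m$, we obtain
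$$
\nu_m\le(1+C\epsilon_m)\mu_h\quad\text{for }m\ge m_0. \tag{14}
$$

It remains to pass to integer coefficients. Let $D(r)=\max_{\|w\|\le r}\big(g(w)-\mu_h(w)\big)$, and let $\|w\|\le2dm$. The linear program defining $\nu_m(w)$ has an optimal solution with at most $d$ nonzero coefficients. Writing $\{b\}$ for the fractional part, set
$$
w'=\sum_y\{b_y\}y=w-\sum_y\lfloor b_y\rfloor y .
$$
Then $w'\in\mathbf Z^d$, $\|w'\|\le dm$, and $\mu_h(w')\le\sum_y\{b_y\}g(y)$. By subadditivity,
$$
g(w)\le\sum_y\lfloor b_y\rfloor g(y)+g(w')\le\nu_m(w)+g(w')-\mu_h(w').
$$
Together with (14) and $\mu_h(w)\le Cm$, this gives
$$
D(2dm)\le D(dm)+C\sqrt{m\log m}\quad\text{for }m\ge m_0.
$$
Trivially $D(dm_0)\le hdm_0$. Summing over $m=m_0,2m_0,4m_0,\dots$ yields $D(n)\le Ch^{d+3}+C\sqrt{n\log n}$. Since $\mu_h\le\mu$, the proof is complete. ∎

## 4. Deviations above and below the time constant

We now prove Theorem 3, treating the two regimes separately.

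### 4.1. Positive time constant

We may assume $x\ge\sqrt n$, since (4) is otherwise trivial for large $M_0$. For a large constant $B$, let $j$ be the least positive integer with $2^j\ge Bn/x$. Put $h=\kappa j$ and $L=C_2n+x/B$. Then $2^{-j}L\le(C_2+1)x/B$. By Proposition 12 we can therefore fix $B$ so that
$$
\kappa C_12^{-j}L\le x/10\qquad\text{and}\qquad\mathbf ET_h(0,z)\ge\mu(z)-x/5 .
$$
Since $h\le C\log(2+n/x)\le C(1+n/x)$ and $x\ge\sqrt n$, we also have
$$
h^{d+3}\le C\sqrt n\qquad\text{and}\qquad\frac xh\ge\frac{cx^2}{n+x}.
$$
By Lemma 10, (8), (11) and Proposition 11, the following hold outside an event of probability $C\exp(-cx^2/(n+x))$:
$$
|\gamma_h|\le L,\qquad\kappa S_j^*(L)\le\kappa C_1+\frac x5,\qquad hQ_z\le\frac x5,\qquad|T_h(0,z)-\mathbf ET_h(0,z)|\le\frac x5 .
$$

When they hold, (10), (12) and Proposition 12 give $G(z)\le C\sqrt{n\log n}+3x/5$. This proves (3).

If in addition $R(0)\le\|z\|_\infty$, then (13) gives $G(z)\ge-3x/5$. By (9), this extra condition fails with probability at most $e^{-n/d}$, which is at most $e^{-x^2/(dn)}$ for $x\le n$. This proves (4). ∎

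### 4.2. Vanishing time constant

Assume $\mathbf P(\tau_e=0)\ge p_c$, so that $\mu\equiv0$. Then (4) follows at once from (13) and (9). For (3), we can no longer control the length of geodesics, and we count their edges of positive weight instead.

Let $T^0$ be the travel time for the weights $\eta_e=\mathbf 1_{\{\tau_e>0\}}$. We use two published results on the case $\mathbf P(\eta_e=0)=p_c$:

- if $d=2$, then $\mathbf ET^0(0,k\mathbf e_1)=O(\log k)$ [9, Theorem 3.3];
- if $d\ge3$, then $T^0(0,k\mathbf e_1)/k^\varepsilon\to0$ almost surely for every $\varepsilon>0$ [10, Theorem B].

We need only the consequence that $T^0(0,k\mathbf e_1)/\sqrt k$ is tight. By monotonicity this remains true when $\mathbf P(\eta_e=0)>p_c$. Moving along one coordinate at a time, we find $B\ge1$ such that
$$
\mathbf P\big(T^0(0,y)\ge B\sqrt\ell\big)<1/8\quad\text{whenever }\ell\ge1\text{ and }\|y\|\le\ell. \tag{15}
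$$

**Lemma 13.** *For $x\ge0$ and $n=\|z\|\ge1$, we have $\mathbf P(T^0(0,z)>x)\le2e^{-cx^2/n}$.*

*Proof.* Fix an integer $1\le m\le n$, and put $\ell=\lceil n/m\rceil$ and $b=\lceil B\sqrt\ell\rceil$. Choose $0=z_0,\dots,z_m=z$ with $\|z_i-z_{i-1}\|\le\ell$. Let $T_J^0$ be the travel time over paths in a finite box $J$. By (15), for large $J$ each of the increasing events $E_i=\{T^0_J(z_{i-1},z_i)\ge b\}$ has probability at most $1/8$.

Suppose $T^0(0,z)\ge2mb$, and write $F=T_J^0(0,\cdot)$. For $1\le k\le2mb$, let $\Pi_k$ be the set of edges of $J$ at whose endpoints $F$ takes the values $k-1$ and $k$. These sets are disjoint, and their edges have $\eta_e=1$. For each $k$ there is an $i$ with $F(z_{i-1})<k\le F(z_i)$, and then $\Pi_k$ separates $z_{i-1}$ from $z_i$ in $J$. Assign $\Pi_k$ to one such $i$.

Any $b$ sets assigned to the same $i$ witness $E_i$. Splitting the sets into such groups leaves fewer than $mb$ unused, so we obtain at least $m$ groups. Thus $m$ of the events $E_i$, with repetitions allowed, occur disjointly. There are at most $4^m$ multisets of $m$ indices. The BK inequality therefore gives
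$$
\mathbf P\big(T^0(0,z)\ge2mb\big)\le4^m8^{-m}=2^{-m}.
$$
Since $2mb\le C\sqrt{nm}$ and $T^0(0,z)\le n$, the lemma follows. ∎

Let $\gamma$ be a path attaining $T^0(0,z)$, chosen as a function of $\eta$. By (10), and (12) with $j=1$,
$$
G(z)\le\kappa T^0(0,z)+\kappa S_1(\gamma^+)+\kappa Q_z .
$$
The set $\gamma^+$ is determined by $\eta$ and has at most $2T^0(0,z)$ vertices. So the conditional form of (7) gives $\mathbf E[e^{S_1(\gamma^+)}\mid\eta]\le e^{CT^0(0,z)}$. Using (11), we conclude that for a small constant $c'$,
$$
\mathbf P(G(z)>x)\le\mathbf P\big(T^0(0,z)>c'x\big)+Ce^{-cx}.
$$
Lemma 13 now gives (3), and Theorem 3 is proved. ∎

## 5. Tail comparisons at the endpoints

The next lemma uses independent parallel routes, an idea taken from [1, Section 5]. Here the routes are short segments, which only have to reach $W$.

**Lemma 14.** *Let $\Lambda$ be a gauge, $q\ge1$, and $A$ a finite nonempty set. Put $k=2d$ if $|A|=1$, and $k=2d+1$ otherwise. There is $M=M(\Lambda,q,A)$ such that, for all $x\ge0$,*
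$$
\mathbf P\big(T(A,W)>x\big)\le M\,\mathbf P(\tau_e>x/M)^k+Me^{-q\Lambda(x)} .
$$

*Proof.* In this proof constants may depend on $\Lambda$, $q$ and $A$, and we may assume that $x$ is large.

Let $\lambda=\Lambda/(4d)$. Since $\mathbf P(Y>t)=\mathbf P(\tau_e>t)^{2d}$ and $\lambda(t)\le\lambda(t-1)+\lambda(1)$, the function $\pi(t)=\mathbf P(\tau_e\ge t)$ satisfies $\pi(t)\le Ce^{-2\lambda(t)}$. As $\mathbf P(\pi(\tau_e)\le u)\le u$, it follows that $\mathbf Ee^{\lambda(\tau_e)}<\infty$. So we can choose $K'$ with
$$
\mathbf E\exp\big(\lambda(\tau_e)\mathbf 1_{\{\tau_e>K'\}}\big)\le e^{1/(4q)}.
$$

Let $N=\lfloor q\lambda(x)\rfloor+1$ and $r=\lceil4q\rceil$. For $1\le i\le r$, let $\rho_i$ be the segment of $N$ steps from $i\mathbf e_2$ in direction $\mathbf e_1$. For large $x$ we have $K'N\le x/2$. By subadditivity, $T(\rho_i)>x$ then implies
$$
\sum_{e\in\rho_i}\lambda(\tau_e)\mathbf 1_{\{\tau_e>K'\}}\ge\lambda(x/2)\ge\lambda(x)/2 .
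$$
This has probability at most $e^{N/(4q)-\lambda(x)/2}\le Ce^{-\lambda(x)/4}$. The segments are disjoint, so
$$
\mathbf P\big(\min_iT(\rho_i)>x\big)\le Ce^{-q\lambda(x)}.
$$
By Lemma 8 and (9), every $\rho_i$ meets $W$, except with probability $re^{-N}\le re^{-q\lambda(x)}$. In that case, with $U_i=\{i\mathbf e_2,i\mathbf e_2+\mathbf e_1\}\subset\rho_i$,
$$
T(A,W)\le\max_iT(A,U_i)+\min_iT(\rho_i).
$$

To bound $T(A,U_i)$ we may assume that the two sets are disjoint. A finite nonempty set meets at least $d$ axis-parallel lines, and at least $d+1$ if it has two or more points. Each such line contains two edges leaving the set. Deleting finitely many edges from $\mathbf Z^d$ leaves exactly one infinite component. It follows that fewer than $k$ edges cannot separate $A$ from $U_i$.

By Menger's theorem, $A$ and $U_i$ are joined by $k$ fixed edge-disjoint paths. If these have at most $\ell$ steps, then
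$$
\mathbf P\big(T(A,U_i)>x\big)\le\big(\ell\,\mathbf P(\tau_e>x/\ell)\big)^k.
$$
Altogether, $\mathbf P(T(A,W)>2x)\le C\,\mathbf P(\tau_e>x/C)^k+Ce^{-q\lambda(x)}$. Since $\lambda(x)\ge\Lambda(2x)/(8d)$ and $q$ was arbitrary, the lemma follows. ∎

*Proof of Theorem 4.* We have
$$
\mathbf P\big(T(0,z)-\mu(z)>x\big)\le2\,\mathbf P(\xi(0)>x/3)+\mathbf P(G(z)>x/3).
$$
Apply Lemma 14 with $A=\{0\}$, and (3). ∎

We record two observations for the remaining proofs. First, suppose that $H:[0,\infty)\to[1,\infty)$ is nondecreasing and satisfies
$$
H(2x)\le bH(x)\ \text{ for all }x,\qquad\sup_xH(x)\mathbf P(Y>x)<\infty. \tag{16}
$$
Then $\Lambda=\log(bH)$ is a gauge. Indeed $\Lambda(x)=O(\log x)$, and
$$
\Lambda(x+y)\le\Lambda(x\vee y)+\log b\le\Lambda(x)+\Lambda(y).
$$

Second, for $z\ne0$ let $T'$ be the infimum of the weights of paths from a neighbor of $0$ to $z$ that avoid $0$. Let $Y^+$ be the largest weight of an edge at $0$. Then $T'$ is independent of $(Y,Y^+)$, and
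$$
Y+T'\le T(0,z)\le Y^++T'. \tag{17}
$$

*Proof of Theorem 5.* Let $\zeta(v)$ be the maximum of $T(\{v,u\},W)$ over the neighbors $u$ of $v$. Taking $u$ along the lightest edge at $v$ shows that $\xi(v)\le Y(v)+\zeta(v)$. The function $H(x)=1/\mathbf P(Y>x)$ satisfies (16). So Lemma 14, with $q=2$, gives
$$
\mathbf P(\zeta(0)>x)\le C\,\mathbf P(Y>x)^{1+1/(2d)}. \tag{18}
$$

Fix $0<\varepsilon<1/4$. If $T(0,z)-\mu(z)>x$, then at least one of the following occurs:

1. $Y(0)$ or $Y(z)$ exceeds $(1-4\varepsilon)x$;
2. both $Y(0)$ and $Y(z)$ exceed $\varepsilon x$;
3. $\zeta(0)$ or $\zeta(z)$ exceeds $\varepsilon x$;
4. $G(z)>\varepsilon x$.

The second and third events have probability $o(\mathbf P(Y>x))$, by independence and by (18). In the limit considered, $x^2/((n+x)\log x)\to\infty$. So by (3), the probability of the fourth event decays faster than any power of $x$. Hence
$$
\limsup\frac{\mathbf P(T(0,z)-\mu(z)>x)}{\mathbf P(Y>x)}\le2(1-4\varepsilon)^{-\beta}.
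$$

For the lower bound, (4) and (17) show that $\mathbf P(T'\ge\mu(z)-\varepsilon x)\to1$. By independence,
$$
\mathbf P\big(T(0,z)-\mu(z)>x,\ Y(0)>(1+\varepsilon)x\big)\ge(1-o(1))\,\mathbf P\big(Y>(1+\varepsilon)x\big).
$$
By symmetry the same holds with $Y(z)$ in place of $Y(0)$. The intersection of these two events has probability at most $\mathbf P(Y>x)^2$. So the lower limit of the ratio is at least $2(1+\varepsilon)^{-\beta}$. Let $\varepsilon\to0$. ∎

*Proof of Proposition 6.* Let $b_k$ be the number of edges in $[-k^2,k^2]^d$. Choose inductively an increasing sequence of integers $t_k>k$ and numbers $p_k>0$ such that
$$
p_1\le\frac12,\qquad p_{k+1}\le\frac{p_k^{b_k}}{2k},\qquad f(t_k)\le\frac{p_k^{b_k}}k .
$$
In general, choose $p_k$ first and then take $t_k$ large. If $f$ decays faster than every power, take $p_k=t_k^{-k}$ with $t_k$ large. Give mass $p_k$ to $t_k$, and the remaining mass to $1$. With the second choice, all moments are finite.

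Let $n=kt_k$. With probability $p_k^{b_k}$, every edge in the box has weight $t_k$, and then $T(0,n\mathbf e_1)\ge k^2t_k=kn$. So for large $k$ the numerator in the proposition is at least $p_k^{b_k}$. For $k\ge M$ the denominator is at most
$$
\mathbf P(\tau_e>t_k)+f(t_k)\le2p_{k+1}+f(t_k)\le2p_k^{b_k}/k .
$$
The ratio is therefore at least $k/2$. ∎

## 6. Proof of the strong laws

*Proof of Theorem 1.* Here constants other than $C_0$ may depend on $\alpha$ and $(a_n)$. The sequence is increasing and satisfies $a_{4n}\ge2a_n$. Hence the convergence of $\sum_nn^{\alpha-1}\mathbf P(Y>ca_n)$ does not depend on $c>0$. We also use that the number of $z$ with $\|z\|=n$ is of order $n^{d-1}$.

For necessity, we claim that for all $z\ne0$ and $x\ge0$,
$$
\mathbf P\big(|T(0,z)-\mu(z)|>x\big)\ge\tfrac14\,\mathbf P(Y>2x+K). \tag{19}
$$
If $\mathbf P(T'\ge\mu(z)-x-K)\ge1/2$, this follows from the first inequality in (17). Otherwise the second inequality, together with $\mathbf P(Y^+\le K)\ge1/2$, gives $\mathbf P(T(0,z)-\mu(z)<-x)\ge1/4$. This proves (19). Taking $x=a_{\|z\|}$ and summing proves necessity.

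For sufficiency, let $s_n=\sum_{k\le n}k^{\alpha-1}$. Then $s_{4n}\le bs_n$ for some constant $b$, and
$$
s_n\mathbf P(Y>a_n)\le\sum_kk^{\alpha-1}\mathbf P(Y>a_k)<\infty .
$$
Put $N(x)=\min\{n\ge1:a_n\ge x\}$ and $H(x)=s_{N(x)}$. We have $N(2x)\le4N(x)$, and $x>a_{N(x)-1}$ whenever $N(x)\ge2$. Hence $H$ satisfies (16). Moreover $H(a_n)=s_n$.

Choose $C_0\ge M_1$ with $C_0^2\ge2M_1(\alpha+1)$. Apply Theorem 4 with $q=2$ and $x=a_n$, and apply (4) with $x=C_0\sqrt{n\log n}$. For large $n=\|z\|$ we obtain
$$
\mathbf P\big(|T(0,z)-\mu(z)|>a_n\big)\le M\,\mathbf P(Y>a_n/M)+Ms_n^{-2}+Cn^{-\alpha-1}.
$$
Each term is summable against $n^{\alpha-1}$. For the middle term this follows from $n^{\alpha-1}s_n^{-2}\le s_{n-1}^{-1}-s_n^{-1}$. ∎

*Proof of Theorem 2.* Recall that $\mu$ is a norm. By (4) and the Borel–Cantelli lemma, almost surely
$$
T(0,z)\ge\mu(z)-C\psi(\mu(z))\quad\text{for all but finitely many }z. \tag{20}
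$$
So for large $t$, every $z\in\mathscr B_t$ has $\mu(z)\le2t$, and hence $\mu(z)\le t+C\psi(2t)$. This proves the second inclusion in (2).

Suppose that the series converges. Theorem 1 with $\alpha=d$ and $a_n=C_0\psi(n)$ shows that, almost surely,
$$
T(0,z)\le\mu(z)+C\psi(\mu(z))\quad\text{for all but finitely many }z. \tag{21}
$$
The exceptional vertices belong to $\mathscr B_t$ for large $t$, so the first inclusion follows.

Conversely, suppose that (2) holds. Taking $t=\mu(z)+2C\psi(\mu(z))$ gives (21), with $2C$ in place of $C$. For $z\ne0$ we have
$$
T(0,z)\ge Y(z)+\min_{\|y-z\|=1}T(0,y).
$$
Together with (20) and (21), this gives a constant $C'$ such that, almost surely, $Y(z)\le C'\psi(\|z\|)$ for all but finitely many $z$. The variables $Y(z)$ with $\|z\|$ of a given parity are independent. The second Borel–Cantelli lemma therefore gives $\sum_nn^{d-1}\mathbf P(Y>C'\psi(n))<\infty$. As in the proof of Theorem 1, the constant $C'$ can be removed. ∎
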